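# Morita equivalences between cyclotomic KLR algebras in types C and A at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every level and in both types $\mathtt C_\infty$ and $\mathtt C_e^{(1)}$, which cyclotomic KLR algebras are graded Morita or derived equivalent to a block of type $\mathtt A$. The equivalences exist over every field, and the list is complete in characteristic zero and in characteristic $p>d+1$, where $d$ is the defect. We also show that, in every level $\ell$ block of type $\mathtt C_\infty$, the graded decomposition numbers between multipartitions with the same distribution of $0$-nodes are those of type $\mathtt A_\infty$ at level $2\ell$.

## 1. Introduction

The Khovanov–Lauda–Rouquier (KLR) algebras [KL, Rou] have cyclotomic quotients $R^\Lambda_\beta$, which categorify the weight spaces of the integrable module $V(\Lambda)$ [KK, We1]. In type $\mathtt A$ these quotients are the blocks of Ariki–Koike algebras [BK]. They have graded Specht modules and graded cellular bases [BKW, HM1], and their decomposition numbers in characteristic zero are known.

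Type $\mathtt C$ also has a graded Specht theory [APS, EM], and its representation types are known [AHSW], but its simple modules are poorly understood. Bowman, Muth, Speyer and Sutton [BMSS] proved that every level one block of type $\mathtt C_\infty$ is graded Morita equivalent to a level two block of type $\mathtt A_\infty$, compatibly with Specht modules. They report an extension by Li, Speyer and Tan to level one core blocks in affine type, and they raise the problem of higher levels and affine types.

We find the exact range of this theorem. Let $\Lambda-\beta^+$ be the dominant Weyl conjugate of $\Lambda-\beta$. Call $R^\Lambda_\beta$ **unfoldable** if the support of $\beta^+$ is not the whole Dynkin diagram, and each of its connected components $X$ that contains a long vertex $i$ satisfies one of the following:

- **(U1)** the restriction of $\Lambda$ to $X$ has level one;
- **(U2)** $X=\{i,j\}$, the restriction of $\Lambda$ is a multiple of $\Lambda_i$, and the restriction of $\beta^+$ is $\alpha_i+\alpha_j$.

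Our main result is Theorem 4.8. Over any field, an unfoldable block of level $\ell$ is graded Morita equivalent to a block of type $\mathtt A_\infty$ and level at most $2\ell$, with Specht modules matched. If the characteristic is zero or exceeds $d+1$, no other block is even graded derived equivalent to a block of type $\mathtt A$, linear or affine, of any level. The hypothesis on the characteristic cannot be dropped, since every odd characteristic has further equivalences. Every level one block of type $\mathtt C_\infty$ is unfoldable, so this contains the theorem of [BMSS].

Part of the correspondence survives in every block of type $\mathtt C_\infty$. Group the multipartitions by the number of $0$-nodes in each component. Theorem 3.3 identifies the resulting diagonal blocks of the graded decomposition matrix with type $\mathtt A_\infty$ decomposition numbers at level $2\ell$. At level one there is only one diagonal block.

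The equivalences are built from [BMSS], Scopes equivalences [CR, We2] and the uniqueness theorem of Losev and Webster [LW]. Most of our work goes into the converse, which uses the action of derivations on the centre. In type $\mathtt A$ the centre is known by a recent theorem of Hu, Mathas, Shi and Webster [HMSW], and it carries the derivation $y\mapsto y^2$ studied by Khovanov and Qi [KQ]. We show that a block which is not unfoldable has no derivation with the same properties.

## 2. Background

### 2.1. Cyclotomic Khovanov–Lauda–Rouquier algebras

Let $\mathbb F$ be a field of characteristic $p\ge0$. We use the types $\mathtt A_\infty$ and $\mathtt A^{(1)}_{e'-1}$, type $\mathtt C_\infty$ with $I=\mathbb Z_{\ge0}$, and type $\mathtt C^{(1)}_e$ with $I=\{0,\dots,e\}$ and $e\ge2$. In type $\mathtt C$ the vertices $0$ and $e$ are *long*, with $(\alpha_i,\alpha_i)=4$. All other vertices are *short*, with $(\alpha_i,\alpha_i)=2$. The diagram symmetry lets us treat $e$ in the same way as $0$.

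The KLR algebra $R_\beta$ has the usual generators $e(\mathbf i),y_r,\psi_r$, with $\deg y_re(\mathbf i)=(\alpha_{i_r},\alpha_{i_r})$. We take the polynomials of [BK, EM]. Up to sign, $Q_{ij}(u,v)$ is $(u-v)^{-a_{ij}}$ for distinct short vertices, $u-v^2$ for a long $i$ and its neighbour $j$, and $1$ for non-adjacent vertices.

For a dominant weight $\Lambda$, put $\ell_i=\langle\alpha_i^\vee,\Lambda\rangle$, so that the level is $\ell=\sum\ell_i$. The algebra $R^\Lambda_\beta$ is the quotient by the relations $y_1^{\ell_{i_1}}e(\mathbf i)=0$. We write $\mu=\Lambda-\beta$ and $\mu_i=\langle\alpha_i^\vee,\mu\rangle$, and *a weight* means a weight of $V(\Lambda)$. A *block* is a non-zero $R^\Lambda_\beta$. A *block of type $\mathtt A$* is a block of type $\mathtt A_\infty$, or of type $\mathtt A^{(1)}_{e'-1}$ with $p\nmid e'$. After extending the field, these are the blocks of Ariki–Koike algebras with Hecke parameter different from $1$.

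We use the following facts.

- We have $R^\Lambda_\beta\ne0$ if and only if $\mu$ is a weight [KK]. Every dominant element of $\Lambda-\mathsf Q^+$ is a weight [Kac, Chapters 11–12].
- A block has a symmetrising form of degree $-2d$, where $d=(\Lambda,\beta)-\frac12(\beta,\beta)$ is its *defect* [SVV].
- Blocks with Weyl conjugate weights are *graded derived equivalent*, that is, related by a two-sided tilting complex of graded bimodules [CR, KK].
- A graded derived equivalence preserves the defect and the graded centre. It also identifies the operators on the centre induced by derivations of a given degree, since this action is the Gerstenhaber bracket of $HH^1$ with $HH^0$ [Kel].

We write $Z$ for the centre and $Z_k$ for its part of degree $k$. It contains the elements
$$z_{i,k}=\sum_{\mathbf i}\sum_{r:\,i_r=i}y_r^k\,e(\mathbf i),\qquad z_i=z_{i,1}.$$

**Theorem 2.1** ([HMSW], via [BK])**.** *The centre of a block of type $\mathtt A$ is generated by the symmetric polynomials in the dots of each residue.*

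In type $\mathtt A$, let $\partial$ be the commutator with $\sum_r y_r^2\,\partial/\partial y_r$ in the polynomial representation. It kills $e(\mathbf i)$, sends $y_r$ to $y_r^2$, and sends $\psi_re(\mathbf i)$ to an integer multiple of $(y_r+y_{r+1})\psi_re(\mathbf i)$. It is therefore a derivation of degree $2$ that preserves the cyclotomic ideal, and $\partial z_i=z_{i,2}$. For $p\ne2$, Theorem 2.1 gives
$$Z_2=\operatorname{span}\{z_i\},\qquad Z_4=Z_2^2+\partial Z_2. \tag{2.1}$$

### 2.2. Multipartitions and Specht modules

Fix a multicharge $\kappa\in I^\ell$ with $\Lambda=\sum\Lambda_{\kappa_s}$. The algebra $R^\Lambda_\beta$ is graded cellular [HM1, EM]. Its cell modules are the Specht modules $S^{\boldsymbol\lambda}$, indexed by the $\ell$-partitions of content $\beta$. Its simple modules $D^{\boldsymbol\nu}$ are indexed by the Kleshchev $\ell$-partitions. We follow the conventions of [BMSS, §2].

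The module $S^{\boldsymbol\lambda}$ has a basis $v_{\mathtt t}$ indexed by standard tableaux. Each $y_rv_{\mathtt t}$ is a combination of vectors $v_{\mathtt s}$ with $\mathtt s\rhd\mathtt t$ and the same residue sequence. The $i$-restriction of $S^{\boldsymbol\lambda}$ is filtered by Specht modules, and the submodule corresponds to the lowest removable $i$-node [BKW, EM].

In type $\mathtt C_\infty$, a partition $\lambda$ with charge $k\ge0$ and with $a$ nodes of residue $0$ contains the rectangle $(a^{k+a})$. Let $\tilde\lambda$ be the bipartition formed by the part to the right of the rectangle and the conjugate of the part below it. We give $\tilde\lambda$ the type $\mathtt A_\infty$ bicharge $(k+a,a)$.

**Theorem 2.2** ([BMSS])**.** *The level one block of type $\mathtt C_\infty$ containing $S^\lambda$ is graded Morita equivalent to the level two block of type $\mathtt A_\infty$ containing $S^{\tilde\lambda}$. The equivalence matches $S^\lambda$ with $S^{\tilde\lambda}$ and $D^\lambda$ with $D^{\tilde\lambda}$.*

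The equivalence truncates to the words that begin with the content of the rectangle, so it commutes with $i$-restriction for $i>0$. The same result holds for a negative charge [BMSS, §2.2]; this is the form needed at the vertex $e$.

### 2.3. Root strings and the centre

Let $\bar Q_{ij}(T,v)$ be $Q_{ij}(T,v)$, scaled to be monic in $T$. Consider the series with central coefficients
$$c_i(T)=T^{\ell_i}\sum_{\mathbf i}\ \prod_{r:\,i_r\ne i}\bar Q_{i,i_r}(T,y_r)\prod_{r:\,i_r=i}(T-y_r)^{-2}\,e(\mathbf i).$$
Its leading term is $T^{\mu_i}$. The Kac–Moody 2-category acts on the cyclotomic quotients, and by the bubble slide relations $c_i(T)$ is the generating series of the dotted $i$-bubbles [CL, We1].

The next lemma is standard; see [KK, Theorem 5.2 and its proof] and [CR, §5].

**Lemma 2.3.** *Let $A'=R^\Lambda_\gamma$ and $N=\langle\alpha_i^\vee,\Lambda-\gamma\rangle\ge0$. Let $c(T)$ be the polynomial part of the series $c_i(T)$ of $A'$.*

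1. *In $R^\Lambda_{\gamma+\alpha_i}$, with $y$ the last dot, $c(y)e(\gamma,i)$ lies in the ideal generated by $e(\gamma-\alpha_i,i,i)$.*
2. *Suppose that $\Lambda-\gamma+\alpha_i$ is not a weight and that $0\le a\le N$. Let $\epsilon\le e(\gamma,i^a)$ be the divided power idempotent. Then $\epsilon R^\Lambda_{\gamma+a\alpha_i}\epsilon$ is obtained from $A'$ by adjoining, as central elements, the coefficients of a monic factor of $c(T)$ of degree $a$, whose roots are the last $a$ dots. It is free over $A'$ on the Schur polynomials of the partitions in an $a\times(N-a)$ rectangle.*

For a short vertex $i$ and $p\ne2$, define $h_1$ and $h_2$ by
$$c_i(T)=T^{\mu_i}\bigl(1-h_1T^{-1}+\tfrac12(h_1^2-h_2)T^{-2}+\cdots\bigr).$$
Then $h_1=-\sum_{j\text{ short}}a_{ij}z_j$. In type $\mathtt A$ we also have $h_2=-\sum_ja_{ij}z_{j,2}$.

**Lemma 2.4.** *Let $p\ne2$. Suppose that $i$ is short, $\mu_i=0$, and $\mu+2\alpha_i$ is not a weight. Then $A=R^\Lambda_\beta$ has a graded derived autoequivalence whose action $\sigma_i$ on $Z$ fixes $z_{j,k}$ for $j\ne i$ and sends $z_{i,k}$ to $z_{i,k}+h_k$ for $k=1,2$.*

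*Proof.* Put $A'=R^\Lambda_{\beta-\alpha_i}$ and $\epsilon=e(\beta-\alpha_i,i)$. By Lemma 2.3, $\epsilon A\epsilon=A'[y]/(y^2-s_1y+s_2)$. Put $\bar y=s_1-y$. Then $c_i(T)\epsilon\equiv(T-\bar y)/(T-y)$ modulo $T^{-3}$, so $h_k\epsilon=\bar y^k-y^k$.

The autoequivalence is the Rickard complex $A\epsilon\otimes_{A'}\epsilon A\xrightarrow{m}A$ of [CR]. Let $\iota:A\to A\epsilon\otimes_{A'}\epsilon A$ be the unit of the other adjunction. We scale it so that $\iota(\epsilon)$ is the Casimir element $\bar y\otimes1-1\otimes y$.

For $g\in Z(A')[y]$, let $\iota_g$ be $\iota$ followed by insertion of $g$ at the tensor sign, and put $\tau(g)=m\iota_g(1)$. The elements $\tau(y^k)$ are the dotted bubbles, so $c_i(T)=1-\sum_{k\ge0}\tau(y^k)T^{-k-1}$. Since $s_1=h_1\epsilon+2y$, this gives $\tau(1)=h_1$ and $\tau(s_1)=h_2$. Moreover $\iota_{s_1}(\epsilon)=\bar y^2\otimes1-1\otimes y^2$.

Hence $\iota_1$ and $\iota_{s_1}$ are homotopies between left multiplication by $z_{i,k}+h_k$ and right multiplication by $z_{i,k}$, for $k=1$ and $k=2$ respectively. For $j\ne i$, left and right multiplication by $z_{j,k}$ coincide. ∎

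## 3. The equivalences

### 3.1. Unfoldable blocks

The Morita equivalences in the next lemma are known [CR, AHSW]. We record their effect on Specht modules.

**Lemma 3.1.**

1. *If $\mu$ is a weight and $\mu+\alpha_i$ is not, then the blocks of weights $\mu$ and $s_i\mu$ are graded Morita equivalent.*
2. *The block $R^\Lambda_\beta$ is graded Morita equivalent to $\bigotimes_XR^\Lambda_{\beta_X}$, where $X$ runs over the components of the support of $\beta$.*

*Both equivalences match Specht modules.*

*Proof.* (1) Put $N=\mu_i$. Each $\boldsymbol\lambda$ of content $\beta$ has no removable $i$-nodes and $N$ addable ones. Adding them all gives a bijection $\boldsymbol\lambda\mapsto\boldsymbol\lambda^+$. The equivalence is truncation by the idempotent $\epsilon$ of Lemma 2.3(2), with $a=N$.

The branching filtration gives a shifted copy of $S^{\boldsymbol\lambda}$ inside $e(\beta,i^N)S^{\boldsymbol\lambda^+}$. It is generated by $v_{\mathtt t}$, where $\mathtt t$ is the most dominant tableau whose residue sequence ends in $i^N$. The last $N$ dots kill $v_{\mathtt t}$ and commute with $R_\beta$, so they kill this copy.

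In the nil-Hecke algebra, $1$ is a sum of terms $f\psi_{w_0}g$ with $f$ and $g$ polynomials. Hence $\psi_{w_0}$ embeds the copy in $\epsilon S^{\boldsymbol\lambda^+}$. Counting tableaux with their degrees shows that this is an isomorphism, with the usual normalisation of the divided power.

(2) Crossings between residues in different components are invertible and commute with the other generators. Truncating to the words sorted by component therefore gives the tensor product.

Each non-empty component of a multipartition has all its residues in one $X$, and has no addable node with residue in another. So the elements $y_{\mathtt t^{\boldsymbol\lambda}}$ that define the cellular basis factorise over the sets $X$. The dominance order refines the product order, and hence the cell modules correspond. ∎

**Proposition 3.2.** *Over any field, an unfoldable block of level $\ell$ is graded Morita equivalent to a block of type $\mathtt A_\infty$ and level at most $2\ell$, with Specht modules matched.*

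*Proof.* Let $K$ be the support of $\beta^+$. Write $\mu=w(\Lambda-\gamma)$, where $w$ is minimal in $wW_K$ and $\Lambda-\gamma\in W_K(\Lambda-\beta^+)$.

Suppose that $w=s_iw'$ is reduced. Then $w'$ is also minimal in its coset, and $w'^{-1}\alpha_i$ is a positive root not supported on $K$. Thus $w'(\Lambda-\gamma)+\alpha_i$ is not a weight. By Lemma 3.1 and induction, our block is equivalent to $\bigotimes_XR^\Lambda_{\gamma_X}$.

A factor with no long vertex is of type $\mathtt A_\infty$. A factor satisfying (U1) is covered by Theorem 2.2.

A factor satisfying (U2) is graded derived equivalent to $R^{m\Lambda_0}_{\alpha_0+\alpha_1}=\mathbb F[t]/(t^{2m})$, where $\deg t=2$. This algebra is local, so the equivalence can be taken to be a Morita equivalence. If $d_{\boldsymbol\lambda}(q)$ are the graded decomposition numbers of the factor, then
$$\sum_{\boldsymbol\lambda} d_{\boldsymbol\lambda}(q)^2=1+q^2+\dots+q^{4m-2}.$$
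So its Specht modules are the shifts of the simple module by $0,\dots,2m-1$. The type $\mathtt A_\infty$ block $R^{2m\Lambda_0}_{\alpha_0}$ is the same algebra with the same Specht modules.

Finally, translate the supports of the type $\mathtt A_\infty$ factors far apart and apply Lemma 3.1(2) again. ∎

### 3.2. Decomposition numbers in an arbitrary block

Divide a multicharge into consecutive groups. Let $\mathcal T$ be Webster's tensor product algebra for the corresponding list of dominant weights [We1]. It is standardly stratified, and its strata are tensor products of cyclotomic KLR algebras.

Let $\Delta(\boldsymbol\lambda)$ be the standardisation of the outer product of the Specht modules of the groups. The simple modules $L(\boldsymbol\nu)$ are indexed by the multipartitions for which every group is Kleshchev. Put
$$d_{\boldsymbol\lambda\boldsymbol\nu}(q)=[\Delta(\boldsymbol\lambda):L(\boldsymbol\nu)]_q.$$

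Merging two groups is an idempotent truncation. It preserves the classes $[\Delta(\boldsymbol\lambda)]$, as one sees from their graded characters, which are sums over standard tableaux. By unitriangularity it sends $L(\boldsymbol\nu)$ to $L(\boldsymbol\nu)$ or to zero. Thus $d_{\boldsymbol\lambda\boldsymbol\nu}(q)$ does not depend on the grouping, whenever it is defined. For Kleshchev $\boldsymbol\nu$ it equals $[S^{\boldsymbol\lambda}:D^{\boldsymbol\nu}]_q$.

In type $\mathtt A_\infty$ these numbers are defined for all $\boldsymbol\nu$, and we denote them by $d^{\mathtt A}_{\boldsymbol\lambda\boldsymbol\nu}(q)$. In characteristic zero they are parabolic Kazhdan–Lusztig polynomials [HM2, We1].

For an $\ell$-partition $\boldsymbol\lambda$ of type $\mathtt C_\infty$, let $\mathbf a(\boldsymbol\lambda)=(a_1,\dots,a_\ell)$ count the $0$-nodes in each component. Let $\tilde{\boldsymbol\lambda}$ be the $2\ell$-partition obtained by applying $\lambda\mapsto\tilde\lambda$ to each component. Its multicharge is $(\kappa_1+a_1,a_1,\dots,\kappa_\ell+a_\ell,a_\ell)$.

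**Theorem 3.3.** *Let $\boldsymbol\lambda$ and $\boldsymbol\nu$ lie in any block of type $\mathtt C_\infty$, with $\boldsymbol\nu$ Kleshchev and $\mathbf a(\boldsymbol\lambda)=\mathbf a(\boldsymbol\nu)$. Then, over any field,*
$$[S^{\boldsymbol\lambda}:D^{\boldsymbol\nu}]_q=d^{\mathtt A}_{\tilde{\boldsymbol\lambda}\tilde{\boldsymbol\nu}}(q).$$

*Proof.* We may assume that $\mathbb F$ is infinite, and work with $\mathfrak{sl}_n\subset\mathfrak{sp}_{2n}$ for large $n$. Let $\mathcal T$ be the tensor product algebra for $(\Lambda_{\kappa_1},\dots,\Lambda_{\kappa_\ell})$, and put $\mathbf a=\mathbf a(\boldsymbol\nu)$.

The strata with $\alpha_0$-coefficients $\mathbf a$ form a difference of two order ideals. They therefore define a standardly stratified Serre subquotient $\mathcal C$ of $\mathcal T$-mod. For $i>0$, the functors $E_i$ and $F_i$ send a proper standard module to a module filtered by standardisations with the same $\alpha_0$-coefficients. So these functors act on $\mathcal C$.

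The part of $V(\Lambda_k)$ with $\alpha_0$-coefficient $a$ is the irreducible $\mathfrak{sl}_n$-module of highest weight $\Lambda_{k+a}+\Lambda_a$, where $\Lambda_0$ is read as $0$. Its highest weight block is simple. Hence $\mathcal C$ satisfies the axioms (TPC1)–(TPC3) of [LW, §3.2] for the weights $\Lambda_{\kappa_s+a_s}+\Lambda_{a_s}$.

The uniqueness theorem [LW, Theorem A and §6] now gives a strongly equivariant equivalence of standardly stratified categories between $\mathcal C$ and $\mathcal T'$-mod. Here $\mathcal T'$ is the type $\mathtt A$ tensor product algebra for these weights, and the equivalence preserves the crystal labels of the simple modules.

We next lift this equivalence to the graded categories. Let $\mathbb V$ be the simple object of highest weight. The equivalence commutes with $\bigoplus_{\mathbf i}\operatorname{Hom}(F_{\mathbf i}\mathbb V,-)$. This is a graded functor to modules over a cyclotomic KLR algebra, and it is fully faithful on projectives [We1]. The images of corresponding indecomposable projectives are isomorphic, so they are graded isomorphic up to shift. This gives a graded equivalence.

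Both graded Cartan matrices are symmetric when the simple modules are self-dual. The shifts are therefore constant on each block, and we may take them to be zero. Thus proper standard modules have the same graded composition multiplicities on the two sides.

On the strata, the equivalences of Theorem 2.2 also preserve crystal labels, since they commute with $i$-restriction. So $\Delta(\boldsymbol\lambda)$ and $\Delta(\tilde{\boldsymbol\lambda})$ have the same expansion in proper standard modules, and $L(\boldsymbol\nu)$ corresponds to $L(\tilde{\boldsymbol\nu})$. The result follows. ∎

## 4. The classification theorem

### 4.1. Towers and derivations

Let $A$ be a block of weight $\mu\ne\Lambda$ and defect $d$. Choose $i$ such that $\mu+\alpha_i$ is a weight, and move to the top $\mu+a\alpha_i$ of the string. Repeat until $\Lambda$ is reached.

Lemma 2.3(2) then produces an idempotent $\epsilon\in A$ and a *tower* of commutative algebras
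$$\mathbb F=H^0\subset H^1\subset\dots\subset H^m=H=\epsilon A\epsilon.$$
Each $H^s$ is evenly and non-negatively graded, is $\mathbb F$ in degree $0$, and is free over $H^{s-1}$. The symmetrising form shows that $H$ vanishes above degree $2d$.

For $E=H^s$, we call the homomorphism $\chi:Z\to H/E_+H$, $z\mapsto z\epsilon$, a *fibre map*. Taking $s=m-1$ gives a homomorphism
$$\chi_i:Z\to H^*(\operatorname{Gr}(a,N)),\qquad N=\mu_i+2a,$$
with degrees doubled if $i$ is long. It kills $z_{j,k}$ for $j\ne i$ and sends $z_{i,k}$ to the $k$th power sum of the Chern roots.

The nilpotency argument in the next proof is familiar from rational homotopy theory; compare [Mei].

**Lemma 4.1.** *Suppose that $p=0$ or $p>d+1$. For every fibre map $\chi$, each homogeneous derivation $D$ of $A$ induces a derivation $\bar D$ of $H/E_+H$ with $\chi D=\bar D\chi$.*

*Proof.* Since $\epsilon D(\epsilon)\epsilon=0$, the map $D_\epsilon(x)=\epsilon D(x)\epsilon$ is a derivation of $H$, and $D_\epsilon(z\epsilon)=D(z)\epsilon$ for $z\in Z$. Choose a homogeneous $E$-basis $\{b\}$ of $H$. For $x\in E$, write $D_\epsilon(x)=\sum_bD_b(x)b$. Each $D_b$ is a homogeneous derivation of $E$.

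Suppose that $x\in E_+$ is homogeneous and that $D_b(x)$ is a non-zero scalar. Let $k\le d+1$ be minimal with $x^k=0$. Then $kx^{k-1}=0$, a contradiction. So $D_\epsilon$ preserves $E_+H$. ∎

In particular, if $Z$ is non-negatively graded with $Z_0=\mathbb F$, then derivations preserve $Z_+$. This is the case $E=H$.

### 4.2. The centre in type $\mathtt A$

Let $B=R^\Lambda_\gamma$ be a block of type $\mathtt A$ with $\mu=\Lambda-\gamma$ dominant. Write $\gamma=\sum v_j\alpha_j$, with support $K$. We say that $B$ is *cyclic* if the type is affine and $K=I$. Otherwise we regard $B$ as a block of type $\mathtt A_\infty$. Since $\ell_j\ge0$,
$$v_j=1\quad\Longrightarrow\quad \mu_j\ge v_{j-1}+v_{j+1}-2. \tag{4.1}$$
So if $B$ is cyclic and $\gamma\ne\delta$, each maximal run of vertices with $v_j=1$ has $\mu_j\ge1$ at both ends, and the sum of the $\mu_j$ over the run is at least $2$.

For $i\in K$, let $\mu+\eta^i$ be the dominant conjugate of $\mu+\alpha_i$. Let $P_i$ be the set of $j\ne i$ that are joined to $i$ by a path on which $\mu$ vanishes, except possibly at $i$. In the cyclic case put $m_i=\sum_{j\ne i}\mu_j$. Applying simple reflections gives the following.

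- If $B$ is not cyclic, or if $m_i\ge2$, then $\eta^i=\alpha_i+\sum_{j\in P_i}\alpha_j$, and $P_i\subseteq K$.
- If $m_i=1$, then $\eta^i=\delta$.
- If $m_i=0$, then $\eta^i=2\delta-\alpha_i$ for $\ell\ge2$, and $\eta^i=2\delta$ for $\ell=1$.

If $m_i=0$ and $\gamma\ne\delta$, then (4.1) gives $\gamma\ge2\delta$. Hence $\mu+\alpha_i$ is a weight, unless $\gamma=\delta$ and $\Lambda=\ell\Lambda_i$.

**Lemma 4.2.** *The elements $z_j$ with $j\in K$ form a basis of $Z_2$, unless $\ell=1$ and $\gamma=\delta$.*

*Proof.* They span $Z_2$ by Theorem 2.1. If $\mu+\alpha_i$ is a weight, then $\chi_i$ shows that $z_i$ occurs in no linear relation.

In the remaining case we have $\gamma=\delta$ and $\Lambda=\ell\Lambda_i$ with $\ell\ge2$, and it is enough to show that $z_i\ne0$. It acts non-trivially on the module $\mathbb F[t]/(t^2)$ supported on the word $(i,i+1,\dots,i-1)$, where every dot acts as $t$ and every $\psi_r$ acts as zero. ∎

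Let $\mathcal L\subseteq Z_2$ be the span of the elements $x$ with $\partial x=x^2$. It contains $z_j$ whenever $v_j=1$.

**Proposition 4.3.** *Suppose that $p\ne2$ and that $B$ has defect at least $3$. Let $U\subseteq Z_2$ be a subspace of dimension at least $2$ such that $\partial\xi\in Z_2\xi$ for all $\xi\in U$. Then $U\subseteq\mathcal L$.*

*Proof.* Let $J$ be the set of $i\in K$ such that $z_i$ occurs in some element of $U$. We show that $z_i\in\mathcal L$ for all $i\in J$.

**Step 1.** Let $i\in J$, with $m_i\ge1$ in the cyclic case. We claim that $v_j=\eta^i_j=1$ for some $j$.

Choose $\xi\in U$ whose $z_i$-coefficient is $1$. Write $\partial\xi=F\xi$, and let $\phi$ be the $z_i$-coefficient of $F$. Let $\mu+a\alpha_i$ be the top of the string. If $a\ge2$, then applying $\chi_i$ gives $s_{(2)}-s_{(1,1)}=\phi(s_{(2)}+s_{(1,1)})$ in $H^*(\operatorname{Gr}(a,N))$. This is impossible because $N-a\ge2$. So $a=1$.

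Put $B'=R^\Lambda_{\gamma-\alpha_i}$, and let primes denote the same combinations of the $z_j$ in $B'$. By Lemma 2.3,
$$\partial\xi'+y^2=(F'+\phi y)(\xi'+y)\quad\text{in}\quad B'[y]/(y^N-h_1'y^{N-1}+\cdots).$$
If $N\ge3$, comparing coefficients gives $\phi=1$ and $F'+\xi'=0$. If $N=2$, the coefficient of $y$ gives $(1-\phi)h_1'=F'+\phi\xi'$. In both cases
$$F'+\phi\xi'-(1-\phi)h_1'=0.$$
The coefficient of $z_i$ in this relation is $2\phi+2(1-\phi)=2$, so the relation is non-trivial. Therefore $\dim Z(B')_2<|K|$.

The same inequality holds for the derived equivalent block $R^\Lambda_{\gamma-\eta^i}$. The exception in Lemma 4.2 would force $\ell=1$ and $\gamma=2\delta$, which has defect $2$. So the support of $\gamma-\eta^i$ is smaller than $K$, which proves the claim.

**Step 2: the cyclic case.** Suppose that $i\in J$ has $m_i\ge1$ and $v_i\ge2$, and take $j$ from Step 1. The run of vertices with coefficient $1$ that contains $j$ shows that $m_i\ge2$ and $j\notin P_i$. Thus $\eta^i_j=0$, a contradiction.

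Suppose instead that $i\in J$ has $m_i=0$ and $v_i\ge2$. Then no vertex has $v_j=1$. Every other vertex $i'$ has $m_{i'}\ge1$, so Step 1 gives $J=\{i\}$. This contradicts $\dim U\ge2$. Hence $v_i=1$ for all $i\in J$.

**Step 3: the remaining case.** Let $i\in J$ with $v_i\ge2$. Choose $j\in P_i$ with $v_j=1$ as close to $i$ as possible, say with $j<i$. Then $\mu_j=0$ and $v_{j+1}\ge2$, so (4.1) gives $v_{j-1}=0$. The identity
$$z_{t,2}-z_{t-1,2}=(z_t-z_{t-1})^2$$
therefore holds for $t=j$.

For $j\le t<i$, the element $\mu+2\alpha_t$ is conjugate to $\mu+2(\alpha_j+\dots+\alpha_t)$, which is not a weight. So Lemma 2.4 applies, and $\sigma_t$ carries the identity for $t$ to the identity for $t+1$. Thus $z_t-z_{t-1}\in\mathcal L$ for $j\le t\le i$. Summing gives $z_i\in\mathcal L$. ∎

### 4.3. Long root strings

We now turn to type $\mathtt C$.

**Proposition 4.4.** *Let $R^\Lambda_\beta$ have dominant weight $\mu$ and defect $d$, and suppose that $p=0$ or $p>d+1$. If $\mu+\alpha_i$ is a weight for some long vertex $i$, then $R^\Lambda_\beta$ is not graded derived equivalent to a block of type $\mathtt A$.*

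*Proof.* We have $0<a<N$, so $\chi_i(z_i)\ne0$. This element has degree $4$, so $d\ge2$ and $p\ne2$.

The target of $\chi_i$ is zero in degree $2$. Hence $\chi_i$ kills $Z_2^2$. By Lemma 4.1 it also kills $DZ_2$ for every derivation $D$ of degree $2$. Thus $z_i\notin Z_2^2+DZ_2$ for any such $D$, whereas an equivalence would give a $D$ satisfying (2.1). ∎

On the subdiagram $\{0,\dots,n-1\}$, with $\ell=\ell_0+\dots+\ell_{n-1}$, we describe weights by *labels* $(m_1,\dots,m_n)$, where
$$\mu_0=\ell-m_1,\qquad\mu_j=m_j-m_{j+1}.$$
Subtracting $\alpha_0$ adds $2$ to $m_1$. Subtracting $\alpha_j$ moves one unit from $m_j$ to $m_{j+1}$. The subgroup $\mathfrak S_n$ of the Weyl group permutes the labels, and all weights have non-negative labels.

The labels of $\Lambda$ form a partition $\nu$ with $\nu_1\le\ell$. If $n-|\nu|=2r$ with $r\in\mathbb Z_{\ge0}$, we write $A(n,\nu)$ for the block with labels $(1^n)$. Its defect is
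$$d=r(2\ell-1)+\sum_j\binom{\nu_j}2. \tag{4.2}$$

**Lemma 4.5.** *Let $\mu=\Lambda-\beta$ be dominant, and suppose that $\mu+\alpha_i$ is not a weight for any long $i$. Then the support $K$ of $\beta$ is not $I$. For each component $X$ of $K$ containing a long vertex, $R^\Lambda_{\beta_X}$ has the form $A(n,\nu)$ with $n\ge2$ and $r\ge1$.*

*Proof.* Let $b_j$ be the coefficient of $\alpha_j$ in $\beta$, doubled if $j$ is long. For short $j$ we have $\mu_j\ge b_{j-1}+b_{j+1}-2b_j$. Put $S_j=\mu_1+\dots+\mu_j$.

Suppose that $0\in K$. If $K\ne I$, let $\{0,\dots,n-1\}$ be the component of $0$. If $K=I$, put $n=e$. Sorting labels shows that $\mu+\alpha_0$ is conjugate to $\mu+\eta$, where
$$\eta=\alpha_0+\sum_{j=1}^{n-1}\max(0,2-S_j)\,\alpha_j.$$
The element $\mu+\eta$ is dominant on $\{0,\dots,n-1\}$. If $K=I$ and $S_e\ge2$, it is dominant at $e$ as well.

In both of these situations we must have $\eta\not\le\beta$. So there is a least $j$ with $1\le j\le n-1$, $S_j=0$ and $b_j=1$. Then $b_{j-1}\ge2$, and $\mu_j=0$ forces $b_{j+1}=0$. Hence $K\ne I$ and $j=n-1$. All labels equal $m_n=b_{n-1}=1$, as required.

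If $K=I$ and $S_e=1$, further reflections take $\mu+\eta$ to $\mu+\delta$. A maximal run of vertices with $b_j=1$ would give $S_e\ge2$. So $\beta\ge\delta$, and $\mu+\delta$ is a weight, a contradiction.

Thus $K=I$ would force $\mu_0=\ell$ and $\mu_e=0$. By symmetry it would also force $\mu_e=\ell$, which is absurd. ∎

### 4.4. The blocks $A(n,\nu)$

We first bound the centre, by a recursion modelled on that of Garsia and Procesi for Springer fibres [GP].

**Lemma 4.6.** *The centre of $A=A(n,\nu)$ satisfies $\dim_qZ\le(1-q^2)^{1-n}$, coefficient by coefficient.*

*Proof.* We use induction on $n$. If $\nu=(1^n)$, then $A=\mathbb F$; this includes the case $n=1$. Otherwise every word contains the letter $n-1$ exactly once. The symmetrising form makes $Z_k$ dual to $\operatorname{Tr}(A)_{2d-k}$, where $\operatorname{Tr}(A)=A/[A,A]$.

Let $\epsilon_s$ be the sum of the $e(\mathbf i)$ with $i_s=n-1$. Let $I_s$ be the ideal generated by $\epsilon_1,\dots,\epsilon_s$, and put $G_s=\epsilon_s(A/I_{s-1})\epsilon_s$. For any algebra $C$ and idempotent $\epsilon\in C$, the sequence
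$$\operatorname{Tr}(\epsilon C\epsilon)\to\operatorname{Tr}(C)\to\operatorname{Tr}(C/C\epsilon C)\to0$$
is exact. Hence $\dim_q\operatorname{Tr}(A)\le\sum_s\dim_q\operatorname{Tr}(G_s)$.

A basis element of $\epsilon_sR_\beta\epsilon_s$ in which some strand crosses the $(n-1)$-strand can be chosen to factor through $I_{s-1}$. So $G_s$ is a quotient of $\bigoplus_\gamma C_\gamma\otimes R_{\beta-\gamma}$, where $\gamma$ has height $s$ and contains $\alpha_{n-1}$. Here $C_\gamma$ is the quotient of $R_\gamma$ by the words that do not end in $n-1$.

Let $y$ be the last dot of $C_\gamma$. After reversing words, $C_\gamma/(y)$ is the cyclotomic quotient $R^{\Lambda_{n-1}}_\gamma$ for the vector representation of $\mathfrak{sp}_{2n}$. It is therefore zero, or one-dimensional on one of the words in the table below, with $1\le i\le n-1$.

In the latter case all the $\psi_r$ vanish in $C_\gamma$. The quadratic and braid relations then show that each short dot equals $\pm y$ and that the long dot equals $y^2$. So $C_\gamma$ is generated by $y$, and the cyclotomic relation gives $y^m=0$ in $G_s$, with $m$ as shown. We put $\nu_0=2\ell-\nu_1$.

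| word | $m$ | $\nu^*$ | $d-d^*$ |
|---|---|---|---|
| $(i,i+1,\dots,n-1)$ | $\nu_i-\nu_{i+1}$ | remove a node from row $i$ | $\nu_i-1$ |
| $(i-1,\dots,1,0,1,\dots,n-1)$ | $\nu_{i-1}-\nu_i$ | add a node to row $i$ | $2\ell-1-\nu_i$ |

Suppose that $m>0$ and $\gamma\le\beta$. Then the first $n-1$ labels of $\Lambda-\gamma$ form the partition $\nu^*$. The last column is computed from (4.2), with $d^*$ the defect of $A(n-1,\nu^*)$.

The element $y$ is central in $G_s$. Modulo $y$, Lemma 2.3(1) imposes the cyclotomic relations for $\Lambda-\gamma$ on the second tensor factor. Thus $G_s/yG_s$ is a quotient of $A(n-1,\nu^*)$. By induction, $G_s$ contributes at most
$$(1-q^2)^{2-n}\sum_{k=d-d^*-m+1}^{d-d^*}q^{2k}$$
to $\dim_qZ$. The ranges of $k$ are $[\nu_{i+1},\nu_i)$ and $[2\ell-\nu_{i-1},2\ell-\nu_i)$. These are pairwise disjoint and non-negative, and the bound follows. ∎

**Proposition 4.7.** *Let $A=A(n,\nu)$ with $n\ge3$, $\ell\ge2$ and $r\ge1$, and suppose that $p=0$ or $p>d+1$. Then $\dim Z_2=n-1$ and $\operatorname{Sym}^2Z_2\cong Z_4$. Every homogeneous derivation of $A$ of degree at most $2$ acts on $Z_2$ as multiplication by a central element.*

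*Proof.* By (4.2), either $p=0$ or $p>2\ell$. Put
$$x_1=-z_1,\qquad x_j=z_{j-1}-z_j\quad(1<j<n),\qquad x_n=z_{n-1}.$$
These elements define a homomorphism $\mathbb F[V]\to Z$, where $V=\{x\in\mathbb F^n:\sum x_j=0\}$. Let $\rho_{ab}\in V$ be the point with $x_a=1$, $x_b=-1$ and all other coordinates zero. The points $\rho_{an}$ form a basis of $V$, and the other $\rho_{ab}$ are their differences. So a linear or quadratic form that vanishes at every $\rho_{ab}$ is zero.

For $1\le j<n$, the element $\mu+2\alpha_j$ has a negative label, so Lemma 2.4 applies. The automorphism $\sigma_j$ interchanges $x_j$ and $x_{j+1}$ and fixes the other $x_k$. Conjugation by $\sigma_j$ preserves the operators induced by derivations. We may therefore permute the indices freely.

**Step 1: two fibre maps.** The sequences $(0,0,1^{n-2})$ and $(1,0,0,1^{n-3})$ are labels of weights, since $r\ge1$. Consider towers that end with the steps
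$$(0,0,1,\dots)\xrightarrow{F_0}(2,0,1,\dots)\xrightarrow{F_1}(1,1,1,\dots),$$
$$(1,0,0,\dots)\xrightarrow{F_0}(3,0,0,\dots)\xrightarrow{F_1^{(2)}}(1,2,0,\dots)\xrightarrow{F_2}(1,1,1,\dots).$$
Each step starts at the top of its string, because labels are non-negative. Take $E$ to be the stage before $F_0$, and let $u$ be the new long dot.

In the first tower, the polynomials of Lemma 2.3 are $T^\ell$ and $T^2-u$ modulo $E_+$. The fibre map is therefore
$$\chi:Z\to\mathbb F[t]/(t^{2\ell}),\qquad(x_1,\dots,x_n)\mapsto t\rho_{21}.$$
In the second tower, the first two polynomials are $T^{\ell-1}$ and $T^3-uT$, and the last step splits the chosen quadratic factor. The fibre map is
$$\chi':Z\to\mathbb F[x_1,x_2,x_3]/(\mathsf e_1,\mathsf e_3,\mathsf e_2^{\ell-1}),$$
where the $\mathsf e_k$ are the elementary symmetric polynomials. It sends $x_j$ to $x_j$ for $j\le3$ and to $0$ for $j>3$.

The permuted maps $\chi$ show that $\mathbb F[V]\to Z$ is injective on linear and quadratic forms. By Lemma 4.6 it is bijective onto $Z_2$ and $Z_4$. This proves the first two assertions.

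**Step 2: derivations of degree less than $2$.** The centre is evenly and non-negatively graded by Lemma 4.6. So derivations of odd or negative degree kill $Z_2$, by Lemma 4.1.

A derivation of degree $0$ acts on $Z_2$ by a linear vector field on $V$. Lemma 4.1, applied to the permuted maps $\chi$, shows that every $\rho_{ab}$ is an eigenvector. Since $\rho_{ab}+\rho_{bc}=\rho_{ac}$, all the eigenvalues are equal.

**Step 3: derivations of degree $2$.** Such a derivation acts on $Z_2$ by a quadratic vector field $\theta$ on $V$. As in Step 2, $\theta(\rho_{ab})=c_{ab}\rho_{ab}$ for scalars $c_{ab}=-c_{ba}$.

Let $\Pi$ be the plane spanned by $\rho_{12}$ and $\rho_{23}$. The components of $\theta$ transverse to $\Pi$ vanish on three lines of $\Pi$, so $\theta$ is tangent to $\Pi$. Lemma 4.1 for $\chi'$ shows that $\theta$ preserves the ideal $(\mathsf e_3,\mathsf e_2^{\ell-1})$ of $\mathbb F[\Pi]$. Hence there is a linear form $g$ on $\Pi$ with
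$$\theta(\mathsf e_2^{\ell-1})\equiv g\,\mathsf e_2^{\ell-1}\pmod{\mathsf e_3}.$$
At each point $\rho_{ab}\in\Pi$ we have $\mathsf e_3=0$ and $\mathsf e_2=-1$. Evaluating there gives $2(\ell-1)c_{ab}=g(\rho_{ab})$. Therefore $c_{12}+c_{23}+c_{31}=0$.

By symmetry this holds for every triple. So $c_{ab}=f(\rho_{ab})$ for a linear form $f$ on $V$. The quadratic vector field $x\mapsto\theta(x)-f(x)x$ vanishes at every $\rho_{ab}$, and hence is zero. Thus the derivation acts on $Z_2$ as multiplication by $f$. ∎

### 4.5. The main theorem

**Theorem 4.8.** *Let $R^\Lambda_\beta$ be a block of type $\mathtt C_\infty$ or $\mathtt C_e^{(1)}$, of level $\ell$ and defect $d$.*

1. *If $R^\Lambda_\beta$ is unfoldable, then over every field it is graded Morita equivalent to a block of type $\mathtt A_\infty$ and level at most $2\ell$. The equivalence matches Specht modules, and so preserves the graded decomposition matrix.*
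2. *If $R^\Lambda_\beta$ is not unfoldable, and $p=0$ or $p>d+1$, then it is not graded derived equivalent to any block of type $\mathtt A$.*
3. *Let $p$ be odd and let $N\ge5$ be a power of $p$. There is a block of type $\mathtt C_\infty$ and defect $2N-4$ that is not unfoldable but is graded Morita equivalent to a block of type $\mathtt A_\infty$.*

*Proof.* Part (1) is Proposition 3.2.

(2) Suppose that $R^\Lambda_\beta$ is graded derived equivalent to a block $B$ of type $\mathtt A$. We may assume that both blocks have dominant weight. By Proposition 4.4, the hypothesis of Lemma 4.5 holds.

A factor $A(n,\nu)$ of level one satisfies (U1), and a factor with $n=2$ and $r\ge1$ satisfies (U2). So some factor $A_1=A(n,\nu)$ has $n\ge3$, $r\ge1$ and level at least $2$. By Lemma 3.1, our block is graded Morita equivalent to $A_1\otimes A_2$, where $A_2$ is the block formed by the other components. By (4.2), $d\ge3$.

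Identify $Z=Z(B)$ with $Z(A_1)\otimes Z(A_2)$. By Theorem 2.1, both factors are non-negatively graded and equal to $\mathbb F$ in degree $0$. Put $U=Z(A_1)_2$, which has dimension $n-1\ge2$. The operator $\partial$ on $Z$ is induced by a derivation $D$ of $A_1\otimes A_2$ of degree $2$.

Choose a homogeneous basis $\{b\}$ of $A_2$ that contains a basis of $Z(A_2)$, and write
$$D(a\otimes1)=\sum_bD_b(a)\otimes b.$$
Each $D_b$ is a homogeneous derivation of $A_1$. For $a\in U$, only central $b$ contribute, and for these $D_b$ has degree at most $2$. Proposition 4.7 therefore gives $F\in Z_2$ with $\partial\xi=F\xi$ for all $\xi\in U$. By Proposition 4.3, $U\subseteq\mathcal L$.

Let $\operatorname{pr}:Z\to Z(A_1)$ be the projection that kills $Z(A_2)_+$, and put $f=\operatorname{pr}(F)$. Expand $D(1\otimes a)$ in the same way. Lemma 4.1 for $A_2$ then shows that $\operatorname{pr}\partial$ kills $Z(A_2)_2$. Hence $\operatorname{pr}(\partial x)=f\operatorname{pr}(x)$ for all $x\in Z_2$.

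If $\partial x=x^2$, it follows that $\operatorname{pr}(x)(\operatorname{pr}(x)-f)=0$ in $Z(A_1)_4\cong\operatorname{Sym}^2U$. So $\operatorname{pr}(x)$ is $0$ or $f$. Therefore
$$U=\operatorname{pr}(U)\subseteq\operatorname{pr}(\mathcal L)\subseteq\mathbb Ff,$$
which contradicts $\dim U\ge2$.

(3) Put $m=(N-1)/2$, $\Lambda=m\Lambda_0+N\Lambda_2$ and $\beta=\alpha_0+\alpha_2$. The weight $\Lambda-\beta$ is dominant and the defect is $2N-4$. The component $\{0\}$ has level $m\ge2$, so the block is not unfoldable. Its basic algebra is $\mathbb F[u,v]/(u^m,v^N)$, with $\deg u=4$ and $\deg v=2$.

The type $\mathtt A_\infty$ block $R^{N\Lambda_0}_{2\alpha_0}$ has basic algebra $\mathbb F[y_1,y_2]^{\mathfrak S_2}/(\mathsf h_{N-1},\mathsf h_N)$, where the $\mathsf h_k$ are the complete symmetric polynomials. Since $N$ is a power of $p$,
$$\mathsf h_{N-1}=(y_1-y_2)^{N-1},\qquad2\mathsf h_N=(y_1+y_2)\mathsf h_{N-1}+(y_1+y_2)^N.$$
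So $u\mapsto(y_1-y_2)^2$ and $v\mapsto y_1+y_2$ define a graded isomorphism of the basic algebras. ∎

**Remark.** At level one in type $\mathtt C_e^{(1)}$, a block is unfoldable exactly when it is a core block, that is, when $\Lambda-\beta+\delta$ is not a weight. Indeed, the run argument in Lemma 4.5 shows that $\beta^+$ has full support only if $\beta^+\ge\delta$. Part (2) is therefore a converse to the extension of Li, Speyer and Tan reported in [BMSS].

**Remark.** Taking $N=p\ge5$ in part (3) gives $p=d/2+2$. The bound in part (2) is thus optimal up to a factor of two. We do not classify the additional equivalences that occur for $0<p\le d+1$, and we do not know whether any occur for $p=2$.

**Remark.** The grading is essential in part (2). The block $R^{\ell\Lambda_0}_{a\alpha_0}$ is a cyclotomic nil-Hecke algebra with doubled grading, so as an ungraded algebra it is always of type $\mathtt A$.
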